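# Exact error asymptotics and an asymptotically exact estimator for finite elements with rough lognormal coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall, Hoel, Sandberg, Szepessy and Tempone bounded the finite element error in a linear observable of a rough lognormal diffusion problem under an "assumption on scales". We prove that assumption, with the endpoint exponents, for Matérn-type fields of smoothness $0<\nu<1$ on convex polytopes in every dimension. On uniformly refined meshes we replace their upper bound by an asymptotic formula with an explicit leading term, with or without quadrature. It yields a two-level estimator of the Galerkin error that is almost surely asymptotically exact for every nonzero bounded load and observable. For the exponential covariance, extrapolation improves the bias from order $h$ to $O(h^{2-\varepsilon})$. In two dimensions it also attains the best root-mean-square exponent possible from point values of the coefficient.

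## 1. Setting and previous results

Let $D\subset\mathbb R^d$, $d\ge1$, be a bounded convex polytope, and let $f,g\in L^\infty(D)$ be real. For $z\in C(\bar D)$ put $a=e^z$, and let $u,\lambda\in V=H_0^1(D)$ solve
$$-\operatorname{div}(a\nabla u)=f,\qquad -\operatorname{div}(a\nabla\lambda)=g .$$

Let $V_h\subset V$, $h\le1/2$, be the piecewise linear space on a deterministic, conforming, shape-regular simplicial mesh with element diameters at most $Ch$.

Fix a probability measure on the reference simplex that is invariant under permutations of the vertices. Let $Qv$ be the piecewise constant function obtained by averaging $v$ on each element with this measure. Examples are the midpoint rule, the vertex rule, and the exact average, which we denote by $A$. All such rules agree on affine functions. Define $u_h\in V_h$ by
$$\int_D (Qa)\nabla u_h\cdot\nabla v=\int_D fv\qquad(v\in V_h),$$
and define $\lambda_h$ likewise with $g$. The case $Q=A$ is the Galerkin method. Put
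$$J=\int_D gu,\qquad J_h=\int_D gu_h,\qquad \mathcal E_h=J-J_h .$$

We evaluate these functionals of $z$ at $Z=z_0+Y$. Here $z_0\in C^2(\bar D)$ is deterministic and $Y$ is a centred stationary Gaussian field with covariance $\int e^{i\xi\cdot(x-y)}S(\xi)\,d\xi$. We assume that, for some $0<\nu<1$,
$$S(\xi)\asymp(1+|\xi|)^{-d-2\nu},\qquad |S(\xi)-S_\infty(\xi)|\le C|\xi|^{-d-2\nu-1}\quad(|\xi|\ge1), \tag{1}$$
where $S_\infty$ is homogeneous of degree $-d-2\nu$ and the first condition holds for all $\xi$. This includes the Matérn fields of smoothness $\nu$. The covariance $\sigma^2e^{-|x-y|/\ell}$ used in [1] has $\nu=1/2$.

**Previous results.** The main theorem of Hall et al. [1, Theorem 4.1] assumes, for $Q=A$, that
$$\int_D a\,|\nabla(u_{h/2}-u_h)\cdot\nabla(\lambda_{H/2}-\lambda_H)|\le C(\omega)h^\alpha H^\beta. \tag{2}$$
It concludes that $|\mathcal E_h|\le C(\omega)h^{\alpha+\beta}/((1-2^{-\alpha})(1-2^{-\beta}))$. Their estimator $F(h)$ is the left side of (2) with $H=h$, and its reliability requires an additional assumed lower bound. In dimension one they find the leading term of the mean error for a Wiener model, and they observe numerically that the ratio of error to estimator is about $2$. Their quadrature bound is also conditional, except for a one-dimensional model.

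Charrier, Scheichl and Teckentrup [2] and Teckentrup, Scheichl, Giles and Ullmann [3] give the unconditional bound $O(h^{2\nu-\varepsilon})$ for $Q=A$. With quadrature, Galerkin orthogonality is lost, and [3, §3.3] obtains only the energy-norm rate $h^{\nu-\varepsilon}$. Graham et al. [4, §2.2] state the rate $h^{2\nu-\varepsilon}$ with quadrature as well, by reference to the duality argument of [3].

Error expansions and asymptotically exact estimators are known for smooth problems [5, 6], and have been applied to lognormal problems [7]. I know of no such result for $\nu<1$ and $d\ge2$.

## 2. New results

### Uniformly refined meshes

Fix a triangulation $\mathcal T_0$ of $D$ and order its vertices. For $T\in\mathcal T_0$ with ordered vertices $v_0,\dots,v_d$, put $\beta_j=v_j-v_{j-1}$. Let $L_T$ be the lattice generated by the $\beta_j$, and let $L_T^\circ=\{k:k\cdot L_T\subset2\pi\mathbb Z\}$.

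The Kuhn triangulation $\mathcal K_T$ of $\mathbb R^d$ consists of the simplices with vertices
$$x,\quad x+\beta_{\pi(1)},\quad x+\beta_{\pi(1)}+\beta_{\pi(2)},\quad\dots,$$
where $x\in L_T$ and $\pi$ is a permutation. It is invariant under translations by $L_T$ and under $x\mapsto-x$. For $h=1/n$, the *uniformly refined mesh* equals $v_0+h\mathcal K_T$ on each $T$. This is Freudenthal's refinement. For $d=2$ it cuts each triangle into $n^2$ similar ones.

Write $\zeta_\xi(x)=e^{i\xi\cdot x}$. On $\mathcal K_T$, let $I$ be nodal interpolation and let $\operatorname{av}$ be the mean over a period cell. Define
$$\Lambda_T(\xi)=\operatorname{av}|\nabla I\zeta_\xi|^2,\qquad b_T(\xi)=\operatorname{av}\big((Q\zeta_\xi)\nabla I\zeta_{-\xi}\big),$$
$$m_T(\xi)=\frac{\xi\xi^{\mathsf T}}{|\xi|^2}-\frac{b_T(\xi)b_T(-\xi)^{\mathsf T}}{\Lambda_T(\xi)},\qquad M_T=\int_{\mathbb R^d}m_T(\xi)S_\infty(\xi)\,d\xi .$$
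Section 4 shows that $M_T$ is a well-defined real symmetric matrix. Let $m(\xi)$ and $M$ be the matrix fields equal to $m_T(\xi)$ and $M_T$ on $T$. For any bounded matrix field $K$, put
$$\mathcal C_K(z)=\int_D a\,\nabla u\cdot K\nabla\lambda .$$
Finally, set
$$\rho=\begin{cases}\min(3\nu,\,2,\,2\nu+d/2),&Q=A,\\ \min(3\nu,\,2,\,\nu+d/2),&Q\ne A.\end{cases}$$
In particular, $\rho>2\nu$ whenever $d\ge2$ or $Q=A$.

### Statements

**Theorem 1 (error expansion).** On uniformly refined meshes, for all $1\le q<\infty$ and $\varepsilon>0$,
$$\|\mathcal E_h-h^{2\nu}\mathcal C_M\|_{L^q(\mathbb P)}\le Ch^{\rho-\varepsilon}, \tag{3}$$
$$|\mathbb E\mathcal E_h-h^{2\nu}\mathbb E\mathcal C_M|\le Ch^{\min(4\nu,2)-\varepsilon}. \tag{4}$$
If $Q=A$, each $M_T$ is positive definite. If also $f\neq0$ and $g\ne0$, then $\mathcal C_M\ne0$ almost surely.

**Theorem 2 (endpoint rate on general meshes).** On any shape-regular family, $|\mathbb E\mathcal E_h|\le Ch^{2\nu}$. If $\rho>2\nu$, then $\sup_{h=2^{-n}}h^{-2\nu}|\mathcal E_h|$ has all moments. For $Q=A$, assumption (2) holds for all dyadic $h,H$, with $\alpha=\beta=\nu$ and a constant $C(\omega)$ having all moments.

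**Corollary 3 (estimation and extrapolation).** On uniformly refined meshes, put
$$\operatorname{est}_h=\frac{J_{h/2}-J_h}{1-4^{-\nu}},\qquad \hat J_h=J_h+\operatorname{est}_h .$$
Then
$$\|J-\hat J_h\|_{L^q(\mathbb P)}\le Ch^{\rho-\varepsilon},\qquad |\mathbb E(J-\hat J_h)|\le Ch^{\min(4\nu,2)-\varepsilon}.$$
If $Q=A$ and $f,g\ne0$, then almost surely
$$\frac{\operatorname{est}_h}{\mathcal E_h}\to1,\qquad \limsup_{h\to0}\frac{|\mathcal E_h|}{F(h)}\le\frac1{1-4^{-\nu}},$$
with equality when $f=g$, and (2) fails whenever $\alpha+\beta>2\nu$.

**Proposition 4 (optimality).** Suppose $\mathbb EJ\neq0$, for example $f=g\ne0$. Every approximation of $J$ computed from the values of $Z$ at $n$ deterministic points has root-mean-square error at least $cn^{-1/2-\nu/d}$.

For $d=2$ and $\nu\ge1/2$ we have $\rho=\nu+1$ for the midpoint rule, and $\hat J_h$ uses $O(h^{-2})$ point values. So $\hat J_h$ has the optimal exponent, and $\rho$ in (3) cannot be increased in this case.

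For $\nu=1/2$ the factor $(1-4^{-\nu})^{-1}$ equals $2$, the value observed in [1]. For $d=1$, $\beta_1=1$ and $S_\infty=1/(2\pi\xi^2)$, the formula gives $M=1/6$ for exact integration, $0$ for the midpoint rule and $1/4$ for the trapezoidal rule. The first value is the constant in [1, §4.4]. Subtracting the expansions for $Q$ and $A$ gives the leading term of the mean quadrature error in every dimension.

The results do not cover reentrant corners, sample-dependent meshes, or the nonstationary one-dimensional examples of [1]. I do not claim that the restriction $\rho\le3\nu$ is sharp.

### Method

We add the frequencies of $Y$ one dyadic block at a time. The conditional mean of each step is governed by the second derivative of $\mathcal E_h$ along plane waves, which we compute by a two-scale expansion.

The proof borrows several ideas: holomorphic dependence on the coefficient [8], cancellation of odd Taylor terms in weak errors [9], scale-by-scale renormalisation (as in [10]), flux correctors from periodic homogenisation [11], and superconvergence on point-symmetric patches [12].

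## 3. Deterministic estimates

In Sections 3 and 4, $z\in C^2(\bar D)$ may be complex, with $|\operatorname{Im}z|\le1$. Put
$$\tau=\tau(z)=1+\|\nabla z\|_\infty+\|\nabla^2z\|_\infty^{1/2}.$$
**In estimates involving $z$, the symbols $\lesssim$ and $O(\cdot)$ allow a factor $Ce^{C\|z\|_\infty}$.**

We write $\|\cdot\|$ for the $L^2$ norm and $\langle F,G\rangle=\int_DF\cdot G$, without conjugation. Set $B(v,w)=\langle a\nabla v,\nabla w\rangle$, and let $B_h$ be the same form with $Qa$ in place of $a$. Put $e=u-u_h$ and $e^*=\lambda-\lambda_h$.

The real parts of $a$ and $Qa$ are at least $\cos(1)e^{-\|z\|_\infty}$, so the lemmas of Lax–Milgram, Céa and Strang apply. The solutions depend holomorphically on $z\in C(\bar D)$. Their $V$-norms and their first derivatives with respect to $z$ are $O(1)$.

We use two facts about the Dirichlet Laplacian on a bounded convex domain. It satisfies $\|w\|_{H^2}\le C\|\Delta w\|$ [13], and it is an isomorphism $W_0^{1,r}\to W^{-1,r}$ for $1<r<\infty$ [14].

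**Lemma 5.** The following hold on any shape-regular family, also with $\lambda,e^*$ in place of $u,e$.

(a) $\|u\|_{H^2}\lesssim1+\|\nabla z\|_\infty$ and $\|\nabla e\|\lesssim h(1+\|\nabla z\|_\infty)$.

(b) For $F\in H(\operatorname{div})$ put $[F]=\|\operatorname{div}F\|+\|\nabla z\|_\infty\|F\|$. The solution $w\in V$ of $B(w,v)=\langle F,\nabla v\rangle$ satisfies $\|w\|_{H^2}\lesssim[F]$. Moreover,
$$|\langle F,\nabla e\rangle|\lesssim h\|\nabla e\|[F]+h^2\|\nabla^2a\|_\infty\|F\| .$$

(c) $|\mathcal E_h(z)|\lesssim\min(1,h\tau)^2$. If $|\operatorname{Im}z|\le1/2$, then
$$|\mathcal E_h''(z)[\zeta_\xi,\zeta_{-\xi}]|\lesssim\min(1,h|\xi|)^2(1+\tau/|\xi|)^2 .$$

(d) For real $z$, $0<s<1$ and $2\le q<\infty$, we have $\|\nabla u\|_{L^q}\le Ce^{C\|z\|_{C^s}}$.

*Proof.* The $H^2$ bounds follow from $\Delta w=a^{-1}\operatorname{div}F-\nabla z\cdot\nabla w$, with $F=a\nabla u$ in (a). Strang's lemma gives the rest of (a).

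For (b), choose $v\in V_h$ with $\|\nabla(w-v)\|\le Ch\|w\|_{H^2}$ and $\|\nabla v\|\le\|\nabla w\|$. Then
$$\langle F,\nabla e\rangle=B(w-v,e)+\langle(Qa-Aa)\nabla u_h,\nabla v\rangle,$$
and $|Qa-Aa|\le Ch^2\|\nabla^2a\|_\infty$.

Taking $F=a\nabla\lambda$ and using stability gives the first bound in (c). The second follows from Cauchy's estimate for $\mathcal E_h(z+\theta_1\zeta_\xi+\theta_2\zeta_{-\xi})$ on $|\theta_1|,|\theta_2|\le1/4$.

For (d), fix $2=r_0\le\dots\le r_n=q$ with $1/r_j-1/r_{j+1}<1/d$. Mollification gives $\tilde z$ with $\|z-\tilde z\|_\infty\le\varepsilon_0$ and $\|\nabla\tilde z\|_\infty\le C(1+\|z\|_{C^s})^{1/s}$. We have
$$-\operatorname{div}(e^{z-\tilde z}\nabla u)=e^{-\tilde z}f+e^{z-\tilde z}\nabla\tilde z\cdot\nabla u .$$
For a small fixed $\varepsilon_0$, a Neumann series inverts the operator on the left from $W^{-1,r_j}$ to $W_0^{1,r_j}$ for every $j$. Since $L^{r_j}\subset W^{-1,r_{j+1}}$, the claim follows in $n$ steps. ∎

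## 4. The second derivative along a plane wave

In this section the mesh is uniformly refined. We often omit the index $T$.

On each simplex of $\mathcal K_T$,
$$|\nabla I\zeta_\xi|^2\asymp\sum_j|e^{i\xi\cdot\beta_j}-1|^2\asymp\operatorname{dist}(\xi,L_T^\circ)^2 .$$
Thus $\Lambda$ has the same size, and $|b|\le\Lambda^{1/2}$ by Cauchy–Schwarz. Conjugation and the reflection $x\mapsto-x$ give $b(-\xi)=\overline{b(\xi)}=-b(\xi)$, and $\Lambda$ is even. Both functions are smooth, so
$$b(\xi)=-i\xi+O(|\xi|^3),\qquad\Lambda(\xi)=|\xi|^2+O(|\xi|^4). \tag{5}$$
Consequently $m$ is real, symmetric and even, and $|m(\xi)|\le C\min(1,|\xi|)^2$. The integral defining $M$ therefore converges.

Put
$$t=t(\xi)=\min_T\operatorname{dist}(\xi,h^{-1}L_T^\circ),\qquad\eta=\min(1,h|\xi|),$$
$$G_\xi(z)=\tfrac12\mathcal E_h''(z)[\zeta_\xi,\zeta_{-\xi}]-\mathcal C_{m(h\xi)}(z).$$

**Lemma 6.** If $t>0$ and $|\operatorname{Im}z|\le1/2$, then
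$$|G_\xi(z)|\lesssim\eta^2(1+\tau/|\xi|)^2\min(1,\tau/t).$$

*Proof.* For $\tau>t$ this follows from Lemma 5(c). Assume $\delta:=\tau/t\le1$. We show that $|G_\xi|\lesssim\eta^2\delta$.

Fix a small $c_0>0$. In the *low case* $h|\xi|\le c_0$, we have $t=|\xi|$ and $\eta=ht$. In the remaining *high case*, $\eta\asymp1$. In both cases $t\le|\xi|$, $ht\le C\eta$ and $h\tau\le C\eta\delta$.

Write $\zeta=\zeta_\xi$. A star denotes the same construction with $(u,\xi)$ replaced by $(\lambda,-\xi)$. Define
$$\ell(v)=\langle a\zeta\nabla u,\nabla v\rangle,\qquad\ell_h(v)=\langle Q(a\zeta)\nabla u_h,\nabla v\rangle .$$
Let $w\in V$ solve $B(w,\cdot)=\ell$, and let $w_h\in V_h$ solve $B_h(w_h,\cdot)=\ell_h$. Put $\mathcal H(\xi)=B(w,w^*)-B_h(w_h,w_h^*)$. Differentiating the equations twice and using $\zeta\zeta^*=1$ gives
$$\mathcal E_h''[\zeta,\zeta^*]=-\mathcal E_h+\mathcal H(\xi)+\mathcal H(-\xi).$$
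Since $|\mathcal E_h|\lesssim\eta^2\delta^2$ and $m$ is even, it suffices to prove
$$\mathcal H(\xi)=\mathcal C_{m(h\xi)}+O(\eta^2\delta). \tag{6}$$

**Step 1. Simplifying the discrete problem.** Let $\vartheta=Q\zeta-A\zeta$, so that $|\vartheta|\lesssim\eta^2$. Put
$$\ell_1(v)=\langle a\vartheta\nabla u,\nabla v\rangle,\qquad\ell_2(v)=\langle a\zeta\nabla e,\nabla v\rangle .$$
Let $\tilde w\in V_h$ solve $B(\tilde w,\cdot)=\ell+\ell_1$ on $V_h$.

On an element, let $a_0,\zeta_0$ be the values at the barycentre. The identity $a\zeta=a_0\zeta+\zeta_0a-a_0\zeta_0+(a-a_0)(\zeta-\zeta_0)$ gives $(Q-A)(a\zeta)=a\vartheta+O(\eta^2\delta)$. Also $\|\nabla e\|\lesssim\eta\delta$. Hence, in operator norm on $V_h$,
$$B_h=B+O(\eta^2\delta),\qquad\ell_h=\ell+\ell_1-\ell_2+O(\eta^2\delta),\qquad\ell_2=O(\eta\delta).$$
It follows that
$$B_h(w_h,w_h^*)=B(\tilde w,\tilde w^*)-\ell_2(\tilde w^*)-\ell_2^*(\tilde w)+O(\eta^2\delta).$$

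The two $\ell_2$ terms are $O(\eta^2\delta)$. This is immediate in the high case. In the low case, Lemma 5(b) gives $\|w^*\|_{H^2}\lesssim t$, so $\|\nabla(w^*-\tilde w^*)\|\lesssim\eta$. Applied to $F=a\zeta\nabla w^*$, the same lemma gives $|\ell_2(w^*)|\lesssim h^2\tau t=\eta^2\delta$. The starred term is symmetric. Therefore
$$\mathcal H(\xi)=B(w,w^*)-B(\tilde w,\tilde w^*)+O(\eta^2\delta). \tag{7}$$

**Step 2. Smooth amplitudes.** Extend $\mathbf u=(\nabla u,\nabla\lambda)$ to $\mathbb R^d$ with $\|\mathbf u\|\lesssim1$ and $\|\nabla\mathbf u\|\lesssim\tau$. Let $\Sigma$ be the union of the hyperplanes containing facets of $\mathcal T_0$. Let $\mathsf B_x$ be the ball of radius $C_0h$ about $x$, with $C_0$ large enough to contain the neighbouring cells and element patches used below. Fix $C_1$ with $C_1/t\ge3C_0h$.

Mollify $\mathbf u$ at scale $1/t$ and multiply by a cutoff. The cutoff vanishes within distance $C_1/t$ of $\Sigma$, equals $1$ beyond distance $2C_1/t$, and has $j$th derivatives $O(t^j)$. Call the result $\mathbf p=(p,p^*)$. Define on $D$
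$$U_0=1+|\mathbf u|+\sup_{\mathsf B_x}|\mathbf p|,\qquad N=|\mathbf u-\mathbf p|+\sum_{j=1}^3t^{-j}\sup_{\mathsf B_x}|\nabla^j\mathbf p|+\delta U_0,\qquad U=U_0+N.$$
Then $\delta U\le2N$, and
$$\|U\|\lesssim1,\qquad\|N\|^2\le\int_DNU\lesssim\delta. \tag{8}$$

To prove (8), note that the supremum terms are bounded by a constant times the mean of $|\mathbf u|$ on a ball of radius $C/t$. This bounds $\|U\|$. The integral of $|\mathbf u|^2$ over any hyperplane is at most $2\|\mathbf u\|\|\nabla\mathbf u\|\lesssim\tau$. Hence $\int U^2\lesssim\delta$ on the strip $\operatorname{dist}(x,\Sigma)<3C_1/t$. Outside the strip the cutoff is $1$, and the usual mollifier estimates bound the $L^2$ norm of $N$ by $O(t^{-1}\|\nabla\mathbf u\|+\delta)=O(\delta)$. Cauchy–Schwarz on the two regions gives (8).

**Step 3. The two-scale approximation.** Let $I_h$ be nodal interpolation. On each $T$, set
$$c=-i\xi/|\xi|^2,\qquad c_h=h\,b(h\xi)/\Lambda(h\xi),$$
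$$W=(c\cdot p)\zeta,\qquad W_h=I_h\big((c_h\cdot p)\zeta\big),\qquad E=W-W_h.$$
The cutoff ensures that $W\in V$ and $W_h\in V_h$. We have $|c|+|c_h|\lesssim1/t$ and $|c_h||\nabla I_h\zeta|\lesssim1$. In the low case, (5) gives $|c-c_h|\lesssim\eta^2/t$.

For a constant vector $P$, define on the periodic mesh
$$\phi_P=(c\cdot P)\zeta,\qquad\phi_{h,P}=(c_h\cdot P)I_h\zeta,\qquad\psi_P=\phi_P-\phi_{h,P}.$$
Then $|\nabla\phi_{h,P}|\lesssim|P|$ and $|\nabla\psi_P|\lesssim\eta|P|$. For $P=p(x)$, on the elements inside $\mathsf B_x$,
$$|\nabla(W_h-\phi_{h,P})|\lesssim N(x),\qquad|\nabla(E-\psi_P)|\lesssim\eta N(x). \tag{9}$$
The first bound, and the second in the high case, follow from $|p-P|\lesssim htN(x)$, $|\nabla p|\le tN(x)$ and the inverse inequality. In the low case, put $\Theta=(p-P)\zeta$. Then
$$E-\psi_P=(1-I_h)(c\cdot\Theta)+I_h\big((c-c_h)\cdot\Theta\big),\qquad|\nabla^j\Theta|\lesssim t^jN(x)\quad(j\le3), \tag{10}$$
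and interpolation estimates give (9). In the low case they also give $|E|\lesssim h\eta U$.

We also need two orthogonality relations. For every hat function $\varphi_x$ of the periodic mesh,
$$\int_{\mathbb R^d}(\vartheta P+\nabla\psi_P)\cdot\nabla\varphi_x=0,\qquad\operatorname{av}\big((\vartheta P+\nabla\psi_P)\cdot\nabla I_h\zeta^*\big)=0. \tag{11}$$
If $\zeta^*F$ is periodic, summing over translates gives
$$\int_{\rm cell}F\cdot\nabla I_h\zeta^*=\zeta^*(x)\int_{\mathbb R^d}F\cdot\nabla\varphi_x .$$
So the two relations are equivalent for any such $F$. They hold for $(Q\zeta)P-\nabla\phi_{h,P}$ by the choice of $c_h$. They hold for $(A\zeta)P-\nabla\phi_P$ because $\zeta P-\nabla\phi_P$ is divergence free and $\nabla\varphi_x$ is piecewise constant. Subtraction gives (11).

**Step 4. The continuous residual.** Put $r=w-W$, so that
$$B(r,v)=\langle F,\nabla v\rangle,\qquad F=a(\zeta\nabla u-\nabla W).$$
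We have $F=\zeta\mathsf s+O(N)$, where $\mathsf s=a(p-i(c\cdot p)\xi)$ satisfies $\xi\cdot\mathsf s=0$ and $|\nabla\mathsf s|\lesssim tN$. The field with components
$$\sum_k\partial_k\big(\zeta(c_k\mathsf s_j-c_j\mathsf s_k)\big)=\zeta\mathsf s_j+O(N)$$
is divergence free by antisymmetry. Hence $|B(r,v)|\lesssim\int N|\nabla v|$, and $\|\nabla r\|\lesssim\delta^{1/2}$.

In the low case, direct differentiation gives
$$\operatorname{div}F=-\zeta f+ia\zeta\,\xi\cdot(\nabla u-p)+O(tN)=O(tN),$$
where we used $tN\ge\tau\ge1$. Thus $\|r\|_{H^2}\lesssim t\delta^{1/2}$ and $|B(r,E^*)|\lesssim th\eta\int NU$.

In the high case, $|B(r,E^*)|\lesssim\int N|\nabla E^*|\lesssim\int NU$.

Let $\Pi$ be the Galerkin projection onto $V_h$ for $B$. In both cases we obtain
$$\|\nabla r\|\lesssim\delta^{1/2},\qquad\|\nabla(r-\Pi r)\|\lesssim\eta\delta^{1/2},\qquad|B(r,E^*)|\lesssim\eta^2\delta. \tag{12}$$

**Step 5. The discrete residual.** We claim that
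$$|\ell_1(v)+B(E,v)|\lesssim\eta^2\delta^{1/2}\|\nabla v\|\qquad(v\in V_h). \tag{13}$$
By (8) we may replace $\nabla u$ by $p$ in $\ell_1$. The resulting field $a(\vartheta p+\nabla E)$ vanishes near $\Sigma$, so we may work in one $T$.

Let $\beta^j$ be the basis dual to $\beta_j$, and put $\partial_j^\pm v(x)=\pm(v(x\pm h\beta_j)-v(x))/h$. For each $j$, every element has exactly one edge of the form $[x,x+h\beta_j]$. Let $\omega_{x,j}$ be the union of the elements containing this edge. For any field $F$ supported away from $\partial T$,
$$\int F\cdot\nabla v=h^d\sum_{x,j}\mathsf F_j[F](x)\,\partial_j^+v(x),\qquad\mathsf F_j[F](x):=h^{-d}\int_{\omega_{x,j}}F\cdot\beta^j .$$

The patch $\omega_{x,j}$ and its triangulation are symmetric about the midpoint of the edge. For a quadratic polynomial $\chi$, the field $\nabla(1-I_h)\chi$ is odd about that point, so its patch integral vanishes. Taylor's formula therefore gives, for all smooth $\chi$,
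$$|\mathsf F_j[\nabla(1-I_h)\chi](x)|\le Ch^2\sup_{\omega_{x,j}}|\nabla^3\chi|. \tag{14}$$

By translation invariance, $\mathsf F_j[\vartheta P+\nabla\psi_P](x)=\zeta(x)(\mathbb SP)_j$ for a constant matrix $\mathbb S$. We have $|\mathbb S|\lesssim\eta^2$, using (14) in the low case.

Let $N_x$ be the essential infimum of $N$ on the period cell at the node $x$. On the patches at $x$, estimates (9) and (10) hold with $N_x$, since their proofs use only the supremum terms in $N$. Now freeze $a$ and $p$ at $x$:

- Freezing $a$ costs $O(\eta^2N_x)$, because $h\tau\lesssim\eta\delta$ and $|\nabla\psi_P|\lesssim\eta|P|$.
- Freezing $p$ in $\vartheta p$ costs $O(\eta^2N_x)$.
- Replacing $E$ by $\psi_{p(x)}$ costs $O(\eta^2N_x)$. This follows from (9) in the high case, and from (10) and (14) in the low case.

Thus, with $\sigma=a\,\mathbb Sp$,
$$\mathsf F_j[a(\vartheta p+\nabla E)](x)=\zeta(x)\sigma_j(x)+O(\eta^2N_x),\qquad|\partial_k^-\sigma(x)|\lesssim\eta^2tN_x .$$

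Put $\kappa_j=(1-e^{-ih\xi\cdot\beta_j})/h$, so that $|\kappa|\ge t/C$. The first relation in (11) says that $\kappa\cdot\mathbb SP=0$ for all $P$. With $\gamma=\bar\kappa/|\kappa|^2$, the discrete product rule gives
$$\sum_k\partial_k^-\big(\zeta(\gamma_k\sigma_j-\gamma_j\sigma_k)\big)(x)=\zeta(x)\sigma_j(x)+O(\eta^2N_x).$$
The left side sums to zero against $\partial_j^+v(x)$ over $x$ and $j$, by summation by parts and antisymmetry. Since $h^d\sum_xN_x^2\lesssim\delta$, Cauchy–Schwarz proves (13).

**Step 6. The energy.** For $v\in V_h$ we have $B(\tilde w-W_h,v)=B(r,v)+\ell_1(v)+B(E,v)$. By (13), $\tilde r:=\tilde w-W_h$ differs from $\Pi r$ by $O(\eta^2\delta^{1/2})$ in $V$. Hence (12) gives
$$B(r,r^*)-B(\tilde r,\tilde r^*)=B(r-\Pi r,r^*-\Pi r^*)+O(\eta^2\delta)=O(\eta^2\delta).$$
Next, use the identity
$$B(w,w^*)=\ell(W^*)+\ell^*(W)-B(W,W^*)+B(r,r^*)$$
and its analogue for $\tilde w$, $W_h$, $\ell+\ell_1$ and $\tilde r$. Subtracting them and using (7), we get
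$$\mathcal H=B(r,E^*)+B(E,r^*)+B(E,E^*)-\ell_1(W_h^*)-\ell_1^*(W_h)+O(\eta^2\delta).$$

The first two terms are $O(\eta^2\delta)$ by (12). By (8) and (9), the next three equal $\int a\,p\cdot\mu\,p^*+O(\eta^2\delta)$, where
$$P\cdot\mu(x)P^*=\nabla\psi_P\cdot\nabla\psi^*_{P^*}-\vartheta P\cdot\nabla\phi^*_{h,P^*}-\vartheta^*P^*\cdot\nabla\phi_{h,P}.$$
The matrix $\mu$ is $hL_T$-periodic and of size $O(\eta^2)$. By (11), we may replace $-\vartheta P$ by $\nabla\psi_P$ when taking its mean, and likewise in the starred term. This gives
$$P\cdot(\operatorname{av}\mu)P^*=\operatorname{av}\big(\nabla\phi_P\cdot\nabla\phi^*_{P^*}-\nabla\phi_{h,P}\cdot\nabla\phi^*_{h,P^*}\big)=P\cdot m(h\xi)P^*.$$
By Poincaré's inequality on period cells, replacing $\mu$ by its mean costs
$$O\big(\eta^2h\|\nabla(a\,p\otimes p^*)\|_{L^1}\big)=O\Big(\eta^2ht\int NU\Big)=O(\eta^2\delta).$$
Finally, replacing $(p,p^*)$ by $(\nabla u,\nabla\lambda)$ costs $O(\eta^2\int NU)$. This proves (6). ∎

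## 5. Adding the frequencies

This section applies to any shape-regular family.

Let $\Omega_0=\{|\xi|\le1\}$ and $\Omega_k=\{2^{k-1}<|\xi|\le2^k\}$. Write $Y=\sum_{k\ge0}Y_k$, where the $Y_k$ are independent stationary Gaussian fields with spectral densities $S1_{\Omega_k}$. Put
$$Z_k=z_0+\sum_{l\le k}Y_l,\qquad Z_{-1}=z_0,\qquad t_k=\min(2^k,1/h),\qquad\eta_k=ht_k .$$
Splitting the sum at $2^k=1/h$ shows that, for $\alpha>0$ and $\beta\ge0$,
$$\sum_k\eta_k^22^{-k\alpha}t_k^{-\beta}\le Ch^{\min(2,\alpha+\beta)}\log(1/h). \tag{15}$$
The logarithm can be omitted if $\alpha+\beta<2$.

Fix $s\in(0,\nu)$, to be taken close to $\nu$, and set
$$X=1+\|z_0\|_{C^2}+\sum_{k\ge0}\sum_{j=0}^22^{k(s-j)}\|\nabla^jY_k\|_{L^\infty(D)} .$$
The variance of $\nabla^jY_k(x)$ is $O(2^{2k(j-\nu)})$. Sobolev embedding on cubes of side $2^{-k}$ gives $\mathbb E\|\nabla^jY_k\|_{L^\infty(D)}\le C2^{k(j-\nu+d/q)}$ for every $q>d$. So $X<\infty$ almost surely, and $X$ has Gaussian tails by Fernique's theorem [15].

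We write $\Xi$ for any variable $Ce^{CX}$ with $C$ independent of $h$ and of the block indices. Such variables have all moments. By the definition of $X$,
$$\|Z_k\|_{C^s}\le CX,\qquad\|Z-Z_k\|_\infty\le X2^{-ks},\qquad\|\nabla^jZ_k\|_\infty\le CX2^{k(j-s)}\quad(j=1,2).$$

**Lemma 7.** Let $l\ge0$. Suppose $G$ is holomorphic near $\{|\operatorname{Im}z|\le1/2\}\subset C(\bar D)$, and that $|G(z)|\lesssim\gamma(1+2^{-l}\tau(z))^3$ for all $z\in C^2(\bar D)$ in this set. Then, for $0\le j\le4$,
$$\Big|G(Z_l)-\sum_{n<j}\frac1{n!}G^{(n)}(Z_{l-1})[Y_l,\dots,Y_l]\Big|\le\Xi\gamma2^{-jls}.$$
In particular,
$$|G(Z_l)-G(Z_{l-1})|\le\Xi\gamma2^{-ls},\qquad|\mathbb EG(Z_l)-\mathbb EG(Z_{l-1})|\le C\gamma2^{-2ls}.$$

*Proof.* Let $\theta\in\mathbb C$ lie within distance $2^{ls}/(2X)$ of $[0,1]$. Then $z=Z_{l-1}+\theta Y_l$ satisfies $|\operatorname{Im}z|\le1/2$, $\|z\|_\infty\le CX$ and $\tau(z)\le CX2^l$. Thus $|G(z)|\le\Xi\gamma$. Apply Cauchy's estimate and Taylor's formula in $\theta$. The linear term has mean zero by independence. ∎

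Let $\mathbb E_k$ denote integration over $Y_k$ alone.

**Lemma 8.** For $k\ge1$ and $q<\infty$,
$$\|\mathcal E_h(Z_k)-\mathbb E_k\mathcal E_h(Z_k)\|_{L^q(\mathbb P)}\le C\eta_k^22^{-ks}\big(t_k^{-2s}+t_k^{-s-d/2}+1_{Q\ne A}\,t_k^{-d/2}\big).$$

*Proof.* We use the Gaussian Poincaré inequality [16]
$$\|\Phi-\mathbb E\Phi\|_{L^q}\le C_q\Big\|\sup_y|\Phi'[y]|\Big\|_{L^q},$$
where $y$ ranges over the unit ball of the Cameron–Martin space. We apply it to $Y_k$, conditionally on $Z_{k-1}$. So it suffices to bound $\mathcal E_h'(Z_k)[y]$ for
$$y=\int_{\Omega_k}\zeta_\xi\,\varphi(\xi)S(\xi)^{1/2}\,d\xi,\qquad\|\varphi\|_{L^2}\le1 .$$

Write $t=t_k$ and $\eta=\eta_k$. Cauchy–Schwarz and Plancherel give, for each $j$,
$$\|\nabla^jy\|_\infty\le C2^{k(j-\nu)},\qquad\|\nabla^jy\|_{L^2(\mathbb R^d)}\le C2^{k(j-\nu-d/2)}.$$
Define $y^\sharp(x)=\sum_{j\le2}2^{-jk}\sup_{|x'-x|\le C/t}|\nabla^jy(x')|$, where the ball is large enough to contain the element containing $x$. Sobolev embedding at scale $2^{-k}$, followed by integration in $x$, gives
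$$\|y^\sharp\|_\infty\le C2^{-k\nu},\qquad\|y^\sharp\|\le C2^{-k\nu}t^{-d/2}.$$
Interpolate these bounds and use Lemma 5(d) with a large exponent. This yields
$$\|y^\sharp(1+|\nabla u|+|\nabla\lambda|)\|\le\Xi2^{-ks}t^{-d/2}. \tag{16}$$
We also have
$$\|\nabla e\|+\|\nabla e^*\|\le\Xi\eta t^{-s}. \tag{17}$$
For $2^k\le1/h$ this is Lemma 5(a). For larger $k$, compare with $Z_n$, where $2^n\le1/h<2^{n+1}$, and use Lipschitz dependence on $z$ in the supremum norm.

Differentiating the equations gives
$$\mathcal E_h'[y]=-\langle ay\nabla\lambda,\nabla e\rangle-\langle ay\nabla u,\nabla e^*\rangle+\langle ay\nabla e,\nabla e^*\rangle+\langle(Q-A)(ay)\nabla u_h,\nabla\lambda_h\rangle .$$

The first two terms are at most $\Xi\eta^22^{-ks}t^{-s-d/2}$ in modulus. For $2^k>1/h$ this follows directly from (16) and (17). Otherwise apply Lemma 5(b) to $F=ay\nabla\lambda$. Here $\operatorname{div}F=-yg+a\nabla y\cdot\nabla\lambda$, so (16) bounds both $\|F\|$ and $[F]/t$, while $\|\nabla^2a\|_\infty\le\Xi t^{2-s}$. The second term is symmetric.

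The third term is at most $\Xi\eta^22^{-k\nu}t^{-2s}$, by (17).

The fourth term vanishes if $Q=A$. In general $|(Q-A)(ay)|\le\Xi\eta^2y^\sharp$, so it is at most
$$\Xi\eta^2\Big(\|y^\sharp\|\big(\|\nabla u\|_{L^4}^2+\|\nabla\lambda\|_{L^4}^2\big)+\|y^\sharp\|_\infty\big(\|\nabla e\|^2+\|\nabla e^*\|^2\big)\Big).$$
This is bounded by $\Xi\eta^22^{-k\nu}(t^{-d/2}+t^{-2s})$. ∎

Define
$$\mathcal D_k(z)=\frac12\int_{\Omega_k}\mathcal E_h''(z)[\zeta_\xi,\zeta_{-\xi}]S(\xi)\,d\xi .$$

**Lemma 9.** We have $\mathcal E_h(Z)=\sum_{k\ge1}\mathcal D_k(Z_{k-1})+\mathcal R_h$, where
$$\sum_{k\ge1}|\mathcal D_k(Z_{k-1})|\le\Xi h^{2\nu},\qquad\|\mathcal R_h\|_{L^q(\mathbb P)}\le Ch^{\rho-\varepsilon},\qquad|\mathbb E\mathcal R_h|\le Ch^{\min(4\nu,2)-\varepsilon}.$$

*Proof.* Lemma 5(c) gives $|\mathcal D_k(Z_{k-1})|\le\Xi\eta_k^22^{-2k\nu}$. Since $\nu<1$, the first bound follows from (15).

By Lemma 5(c), Lemma 7 applies to $\mathcal E_h$ with $l=k$, $\gamma=\eta_k^2$ and $j=4$. Under $\mathbb E_k$ the linear and cubic terms vanish, because $Y_k$ and $-Y_k$ have the same law. By the spectral representation of the covariance, the quadratic term averages to $\mathcal D_k(Z_{k-1})$. Hence
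$$\mathcal E_h(Z_k)-\mathcal E_h(Z_{k-1})=\mathcal D_k(Z_{k-1})+\big(\mathcal E_h(Z_k)-\mathbb E_k\mathcal E_h(Z_k)\big)+r_k,$$
with $\|r_k\|_{L^q(\mathbb P)}\le C\eta_k^22^{-4ks}$. The middle term has mean zero and is bounded by Lemma 8. Also $|\mathcal E_h(Z_0)|\le\Xi h^2$, and $\mathcal E_h(Z_k)\to\mathcal E_h(Z)$ in $L^q(\mathbb P)$. Sum over $k$, use (15), and take $s$ close to $\nu$. ∎

**Proof of Theorem 2.** The bound on the mean is immediate from Lemma 9. If $\rho>2\nu$, then
$$\sup_{h=2^{-n}}h^{-2\nu}|\mathcal E_h|\le\Xi+\sum_n2^{2n\nu}|\mathcal R_{2^{-n}}|,$$
and the series converges in every $L^q(\mathbb P)$.

For $Q=A$ and $g=f$ we have $\mathcal E_h=B(e,e)$. Applying the last bound to the pairs $(f,f)$ and $(g,g)$ shows that the primal and dual energy errors are at most $C(\omega)h^\nu$. The triangle and Cauchy–Schwarz inequalities give (2). ∎

## 6. Proof of Theorem 1

### The expansions

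Put
$$M_k=\int_{\Omega_k}m(h\xi)S(\xi)\,d\xi,\qquad\mathcal G_k=\int_{\Omega_k}G_\xi\,S(\xi)\,d\xi .$$
Then $\mathcal D_k=\mathcal C_{M_k}+\mathcal G_k$ and $|M_k|\le C\eta_k^22^{-2k\nu}$. By Lemma 9, it remains to bound the three terms on the right of
$$\sum_{k\ge1}\mathcal D_k(Z_{k-1})-h^{2\nu}\mathcal C_M(Z)=\sum_{k\ge1}\mathcal G_k(Z_{k-1})+\sum_{k\ge1}\big(\mathcal C_{M_k}(Z_{k-1})-\mathcal C_{M_k}(Z)\big)+\mathcal C_{K}(Z),$$
where $K=\sum_{k\ge1}M_k-h^{2\nu}M$. We use twice that $2\nu+1\ge\min(4\nu,2)$.

*First term.* For $0<\theta<1$,
$$\int_{\Omega_k}t(\xi)^{-\theta}\,d\xi\le C2^{kd}t_k^{-\theta}.$$
If $h2^k$ is small, this holds because $t(\xi)=|\xi|$. Otherwise, for each $T$, cover $\Omega_k$ by $O((h2^k)^d)$ cells of $h^{-1}L_T^\circ$. Since $\theta<d$, the integral of $\operatorname{dist}(\xi,h^{-1}L_T^\circ)^{-\theta}$ over each cell is $O(h^{\theta-d})$.

Use $\min(1,\tau/t)\le(\tau/t)^\theta$ in Lemma 6. For every $l<k$, the functional $\mathcal G_k$ then satisfies the hypothesis of Lemma 7 with
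$$\gamma=\eta_k^22^{-2k\nu}(2^l/t_k)^\theta .$$
Now telescope from $Z_0$ to $Z_{k-1}$, using the case $j=0$ for $\mathcal G_k(Z_0)$. Take $\theta=s$ for the pathwise bound, and $\theta=\theta_1:=\min(2s,s/\nu)$ for the mean. Since $k2^{-2k\nu}\le C2^{-2ks}$, we obtain
$$|\mathcal G_k(Z_{k-1})|\le\Xi\eta_k^22^{-2ks}t_k^{-s},\qquad|\mathbb E\mathcal G_k(Z_{k-1})|\le C\eta_k^22^{-2ks}t_k^{-\theta_1}.$$
By (15), for $s$ close to $\nu$, the sums over $k$ are at most $\Xi h^{\min(3\nu,2)-\varepsilon}$ and $Ch^{\min(4\nu,2)-\varepsilon}$.

*Second term.* Apply Lemma 7 to $\mathcal C_{M_k}$ with $\gamma=\eta_k^22^{-2k\nu}$, and sum over $l\ge k$. The $k$th difference is at most $\Xi\eta_k^22^{-3ks}$, and its mean is at most $C\eta_k^22^{-4ks}$ in modulus. Summation gives the same two rates.

*Third term.* By homogeneity, $h^{2\nu}M=\int m(h\xi)S_\infty(\xi)\,d\xi$. The region $\Omega_0$ contributes $O(h^2)$ to this integral. So (1) and (15) give $|K|\le Ch^{\min(2,2\nu+1)}\log(1/h)$.

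This proves (3) and (4).

### Positivity for $Q=A$

Since $\nabla I\zeta_{-\xi}$ is piecewise constant, $b=\operatorname{av}(\zeta_\xi\nabla I\zeta_{-\xi})$. Integration by parts shows that $b$ is parallel to $\xi$. Therefore
$$m(\xi)=\frac{\xi\xi^{\mathsf T}}{|\xi|^2}\Big(1-\frac{|b(\xi)|^2}{\Lambda(\xi)}\Big).$$
For $\xi\notin L_T^\circ$ the Cauchy–Schwarz inequality $|b|^2\le\Lambda$ is strict, because $\zeta_\xi$ is not piecewise constant. As $S_\infty>0$, each $M_T$ is positive definite.

### The leading term does not vanish

Let $Q=A$ and $f,g\ne0$, and extend $f,g$ by zero. We first construct one coefficient for which $\mathcal C_M\neq0$.

The Fourier transforms of $f$ and $g$ are nonzero entire functions. So there is a unit vector $n$ such that neither vanishes identically on $\mathbb Rn$. Both coordinates of the curve
$$r\mapsto\Big(\int_{x\cdot n<r}f,\ \int_{x\cdot n<r}g\Big)$$
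are then nonconstant. Hence two points of the curve differ in both coordinates. This gives a convex set $\omega=D\cap\{r_1<x\cdot n<r_2\}$ on which both $f$ and $g$ have nonzero integral. Put $\alpha=\int_\omega f/\int_\omega g\ne0$.

Since $f-\alpha g$ has mean zero on $\omega$, Bogovskii's theorem [17] gives $F\in H_0^1(\omega)^d$ with $\operatorname{div}F=f-\alpha g$. Outside the slab, define $F$ as $n$ times the primitive of $f-\alpha g$ in direction $n$, starting from the nearer face of the slab. The normal traces match, so $\operatorname{div}F=f-\alpha g$ throughout $D$.

Let $\omega_\epsilon=\{x\in\omega:\operatorname{dist}(x,\partial\omega)<\epsilon\}$. Take $a=\epsilon^2$ on $\omega_\epsilon$ and $a=1$ elsewhere, and write $\|\cdot\|_a$ for the energy norm. Hardy's inequality gives
$$\|u-\alpha\lambda\|_a^2\le\int_D|F|^2/a\le C$$
uniformly in $\epsilon$. On the other hand, $v=\min(1,\operatorname{dist}(\cdot,\mathbb R^d\setminus\omega)/\epsilon)$ belongs to $V$ and satisfies $\|v\|_a^2=|\omega_\epsilon|\to0$. Thus
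$$\|\lambda\|_a\ge\Big|\int gv\Big|\Big/\|v\|_a\to\infty .$$
Since $M$ is positive definite,
$$\mathcal C_M=\alpha\int_Da\nabla\lambda\cdot M\nabla\lambda+O(\|\lambda\|_a)\ne0$$
for small $\epsilon$, where the implied constant is independent of $\epsilon$. Approximate $\log a$ boundedly and almost everywhere by continuous functions. The solutions converge strongly in $V$, so $\mathcal C_M$ is not identically zero on $C(\bar D;\mathbb R)$.

By (1), the Cameron–Martin space of $Y$ is $H^{\nu+d/2}(\mathbb R^d)$. Choose a sequence $(y_j)$ in it whose restrictions are nonzero and dense in $C(\bar D;\mathbb R)$. By continuity, every zero of $\mathcal C_M$ lies in one of the Borel sets
$$\mathcal Z_j=\{z:\ \mathcal C_M(z)=0,\ \ \mathcal C_M(z+ry_j)\ne0\text{ for some }r\in\mathbb Q\}.$$
By analyticity, $\mathcal Z_j$ meets every line parallel to $y_j$ in a countable set. The conditional laws of $Z$ on these lines are nondegenerate Gaussians [15]. Thus $\mathbb P(Z\in\mathcal Z_j)=0$ for each $j$, and $\mathcal C_M(Z)\ne0$ almost surely. ∎

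## 7. Proofs of Corollary 3 and Proposition 4

**Proof of Corollary 3.** Since $J_{h/2}-J_h=\mathcal E_h-\mathcal E_{h/2}$,
$$J-\hat J_h=\frac{\mathcal E_{h/2}-4^{-\nu}\mathcal E_h}{1-4^{-\nu}}.$$
The leading terms cancel, and (3) and (4) give the two error bounds.

Let $Q=A$, so that $\rho>2\nu$. Markov's inequality with large $q$ and the Borel–Cantelli lemma show that, almost surely along $h=1/n$, both $h^{-2\nu}\mathcal E_h$ and $h^{-2\nu}\operatorname{est}_h$ converge to $\mathcal C_M\ne0$. Since $V_h\subset V_{h/2}$, Galerkin orthogonality gives
$$J_{h/2}-J_h=B(u_{h/2}-u_h,\lambda_{h/2}-\lambda_h).$$
Hence $F(h)\ge|J_{h/2}-J_h|$, with equality when $f=g$. The remaining claims follow. ∎

**Proof of Proposition 4.** We use the standard bump-function argument of average-case complexity [18]. The function $\Phi=\mathbb E[a\nabla u\cdot\nabla\lambda]$ is integrable on $D$, with $\int_D\Phi=\mathbb EJ\ne0$.

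Let $x_1,\dots,x_n$ be the sample points, and put $r=c_1n^{-1/d}$ with $c_1<1$. Let $y$ be the mollification at scale $r$ of the indicator of
$$\{x:\ \operatorname{dist}(x,D)<1,\ \min_j|x-x_j|>2r\}.$$
Then $0\le y\le1$, $y(x_j)=0$ and $\|y\|_{H^{\nu+d/2}}\le Cr^{-\nu-d/2}$. Also $y=1$ on $D$ outside a set of measure $Cc_1^d$. Fix $c_1$, independently of the points and of $n$, so that $|\int_Dy\Phi|\ge|\mathbb EJ|/2$.

Let $\mathcal N$ be the centred Gaussian variable associated with the Cameron–Martin element $y$. Thus $\mathbb E[\mathcal NY(x)]=y(x)$ and $\|\mathcal N\|_{L^2(\mathbb P)}\le Cr^{-\nu-d/2}$. Since $y(x_j)=0$, the variable $\mathcal N$ is independent of the sampled values. For any square-integrable function $\tilde J$ of those values, Gaussian integration by parts gives
$$\mathbb E[\mathcal N(J-\tilde J)]=\mathbb E\,J'(Z)[y]=-\int_Dy\Phi .$$
Cauchy–Schwarz now gives $\|J-\tilde J\|_{L^2(\mathbb P)}\ge cr^{\nu+d/2}$, which is the claim. ∎
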